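# A short proof of the Gorokhovsky–Sullivan–Xie injectivity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorokhovsky, Sullivan and Xie proved that if a connected commutative DGA has no positive even cohomology in a range of degrees, then no fibration with fibre of finite cohomological dimension kills a class in that range. Their proof uses minimal models and Koszul duality. We give a one-page proof from the definitions. It rests on one observation: killing a nonzero odd class by a polynomial variable preserves the absence of even cohomology.

## 1. Introduction

### Definitions

A *DGA* is a graded-commutative differential algebra over $\mathbb Q$, concentrated in degrees $\ge 0$. All elements considered are homogeneous, and $|x|$ is the degree of $x$. A DGA $B$ is *connected* if $B^0=\mathbb Q$. We write $B^+=B^{>0}$.

An *algebraic fibration* is an inclusion of DGAs $B\to E=B\otimes\Lambda V$ of the following kind. The algebra $\Lambda V$ is free graded-commutative on a space $V=V^{\ge1}$, and $V$ is a union of graded subspaces $V(0)\subseteq V(1)\subseteq\cdots$ with
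$$dV(0)\subseteq B,\qquad dV(j)\subseteq B\otimes \Lambda V(j-1)\quad(j\ge1).$$
For connected $B$, the *fibre* is the DGA $F=E/B^+E$, whose underlying algebra is $\Lambda V$. We write $\bar e$ for the image of $e\in E$ in $F$. The fibre has *finite cohomological dimension* if $H^i(F)=0$ for all large $i$.

### The theorem

**Theorem.** *Let $B$ be a connected DGA with $H^{2k}(B)=0$ for $0<2k\le 2N$, and let $B\to E$ be an algebraic fibration with fibre $F$. Assume that $F$ has finite cohomological dimension or, more generally, that every class in $H^{2k}(F)$ with $0<2k\le 2N$ is nilpotent. Then*
$$H^i(B)\longrightarrow H^i(E)$$
*is injective for all $i\le 2N+1$.*

No finite type, simple connectivity or minimality is assumed.

### Previous work

For fibres of finite cohomological dimension and $i\le 2N$, this is the main theorem of Gorokhovsky, Sullivan and Xie [GSX, Theorem B and Theorem 5.8]. Theirs is the only proof I know of in the literature. The sequel [GX, Theorem 2.6] quotes the result from there. The original proof has four stages.

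1. It computes the minimal model of a bouquet of odd spheres by Koszul duality, as the cobar construction on a cofree Lie coalgebra [GSX, Proposition 4.2].
2. It identifies the minimal model $\mathcal M_B$ of $B$ with such a model in a range of degrees. Each nonzero odd class in that range is then detected by a map from $\mathcal M_B$ to the model of one odd sphere [GSX, 5.1–5.4].
3. It transfers the fibration from $B$ to $\mathcal M_B$ and pushes it forward to that sphere [GSX, proof of Theorem 5.8].
4. It proves the theorem separately over one odd sphere [GSX, Theorem 5.7].

Cases of the structure theory in stages 1 and 2 go back to Baues [B, Corollary 1.2] and Halperin–Stasheff [HS, Theorem 1.5]. A related lemma on minimal algebras without even cohomology in a range appears in [GHS, Lemma 14.13].

### What is new

The contribution is the proof in Section 2, which needs none of these four stages. It uses no minimal models, Koszul duality, quasi-isomorphisms, homotopies or spectral sequences, and it invokes no outside result. It consists of a leading-coefficient computation and the construction of one homomorphism on finitely many generators. The extra degree $2N+1$ and the weaker hypothesis on $F$ are small by-products.

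Adjoining variables to kill cocycles and extending maps one generator at a time are classical techniques [T, S]. The idea of examining the powers of a primitive, restricted to the fibre, is used over one sphere in [GSX, Theorem 5.7]. Here we show directly, over the given base, that these powers are not exact, by mapping the fibre to a polynomial ring.

## 2. The proof

Call a DGA *odd* if it is connected and each of its cocycles of positive even degree is exact.

**Lemma.** *Let $C$ be odd, and let $c\in C$ be a non-exact cocycle of degree at least $2$. Adjoin a free generator $u$ with $du=c$. Then $u$ has even degree, and the polynomial extension $C[u]$ is odd.*

*Proof.* Since $c$ is not exact, its degree is odd. So $|u|$ is even and positive, and $C[u]$ is connected. Let
$$z=z_mu^m+\dots+z_1u+z_0,\qquad z_j\in C,\quad z_m\neq0,$$
be a cocycle of positive even degree. We show by induction on $m$ that $z$ is exact. The top two coefficients of $dz=0$ give
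$$dz_m=0,\qquad\text{and, if } m\ge1,\qquad dz_{m-1}=-m\,z_m\,c .$$
If $z_m$ had degree $0$, it would be a nonzero rational number and we would have $m\geq1$. The second equation would then make $c$ exact.

So $z_m$ is a cocycle of positive even degree, and $z_m=db$ for some $b\in C$. The cocycle $z-d(bu^m)$ is zero or has degree less than $m$ as a polynomial in $u$. It is therefore exact, and so is $z$. ∎

**Proof of the Theorem.** Suppose that a non-exact cocycle $a\in B$ with $|a|\le 2N+1$ satisfies $a=dv$ in $E$. Since $E^0=\mathbb Q$, we have $|a|\ge2$. By the hypothesis on $B$, the degree of $a$ is odd, so $|v|$ is even and $0<|v|\le 2N$. As $\bar a=0$, the element $\bar v\in F$ is a cocycle, and its class is nilpotent. Thus, for some $n\ge1$ and $w\in E$,
$$dv=a\ \text{ in }E,\qquad \bar v^{\,n}=d\bar w\ \text{ in }F. \tag{1}$$

Only finitely many generators matter in (1). Indeed, fix a homogeneous basis of $V$ containing a basis of each $V(j)$. Keep the basis elements occurring in $v$ and $w$, then those occurring in their differentials, and so on. This process stops because $d$ lowers the filtration level of a generator. Ordering the retained generators by level and discarding the others, we may assume
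$$E=B\otimes\Lambda(x_1,\dots,x_r),\qquad dx_j\in B\otimes\Lambda(x_1,\dots,x_{j-1}).$$

*Step 1: map $B$ to an odd DGA.* The quotient $B'=B/B^{>2N+1}$ agrees with $B$ up to degree $2N+1$ and is zero above. So $B'$ is odd and $a$ is not exact in $B'$. By the Lemma,
$$C=B'[u],\qquad du=a,$$
is odd. Let $f\colon B\to C$ be the natural map.

*Step 2: extend $f$ over $x_1,\dots,x_r$ in turn, enlarging $C$ when necessary.* When we reach $x_j$, the element $f(dx_j)\in C$ is already defined, and it is a cocycle of degree at least $2$.

- If it is exact, send $x_j$ to any primitive.
- If it is not exact, adjoin a primitive to $C$ and send $x_j$ to it. By the Lemma, the new variable has even degree and the enlarged $C$ is still odd.

We end with a DGA map extending $B\to B'$,
$$f\colon E\longrightarrow C=B'[u,u_1,\dots,u_s],$$
where $C$ is odd and all the variables have even degree.

*Step 3: pass to fibres.* Dividing by the ideals generated by $B^+$ gives a DGA map
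$$\bar f\colon F\longrightarrow P=\mathbb Q[u,u_1,\dots,u_s].$$
The differential of $P$ is zero, because $P$ is concentrated in even degrees. The element $f(v)-u\in C$ has positive even degree and differential $a-a=0$. It is therefore exact in $C$, so its image in $P$ is zero. Hence $\bar f(\bar v)=u$, and (1) gives
$$u^n=\bar f(\bar v^{\,n})=d\bar f(\bar w)=0$$
in the polynomial ring $P$. This is a contradiction. ∎

## 3. Complements

The proof of the Theorem is complete. This section recovers the remaining assertions in the introduction of [GSX] and comments on the hypotheses.

### Killing even cohomology

Theorem A of [GSX] says that every DGA $A$ has an algebraic fibration $A\to TA$, with all generators of odd degree, such that $H^{2k}(TA)=0$ for all $k>0$. Its proof there is already short, and we repeat it for completeness.

Put $A_0=A$. Form $A_{j+1}$ from $A_j$ by freely adjoining a primitive for each cocycle of positive even degree. All the new generators have odd degree. Let $TA=\bigcup_jA_j$. A cocycle of positive even degree in $TA$ lies in some $A_j$, so it is exact in $A_{j+1}$.

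The Theorem now gives the universal property of $TA$. Apart from condition (ii), this corollary and its deduction are those of [GX, Proposition 4.2].

**Corollary.** *For a connected DGA $A$ and a class $\alpha\in H^i(A)$, the following are equivalent.*

- (i) *$\alpha$ dies in an algebraic fibration whose fibre has finite cohomological dimension.*
- (ii) *$\alpha$ dies in an algebraic fibration in whose fibre every cohomology class of positive even degree is nilpotent.*
- (iii) *$\alpha$ dies in $TA$.*
- (iv) *$\alpha$ dies in an algebraic fibration with finitely many generators, all of odd degree.*

*Proof.* The implication (i)⇒(ii) is clear.

For (ii)⇒(iii), let $A\to E$ be as in (ii). Then $TA\to TA\otimes_AE$ is an algebraic fibration with the same fibre, and it kills the image of $\alpha$. By the Theorem it is injective on cohomology, so that image is already zero in $H^i(TA)$.

For (iii)⇒(iv), take a primitive in $TA$ of a representative of $\alpha$. Keep only the finitely many generators it requires, as in Section 2.

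For (iv)⇒(i), the fibre is an exterior algebra on finitely many generators, so it is finite-dimensional. ∎

### Sharpness

*The range $i\le 2N+1$ is optimal.* Take $B=\mathbb Q[e]$ with $|e|=2N+2$ and zero differential, and take $E=B\otimes\Lambda(x)$ with $dx=e$. The fibre $\Lambda(x)$ is finite-dimensional, and $[e]$ dies.

*The hypothesis on the fibre cannot be dropped.* Take $B=\Lambda(a)$ with $|a|\geq3$ odd, and $E=B[v]$ with $dv=a$. The fibre is $\mathbb Q[v]$, and $[a]$ dies.

*Characteristic zero is needed.* The proof uses it only to divide by $m$ in the Lemma, and so works over any field of characteristic zero. Over $\mathbb F_p$, add to the preceding example an exterior generator $w$ with $dw=v^p$. This is allowed because $d(v^p)=0$. The fibre then has cohomology $\mathbb F_p[v]/(v^p)$, and $[a]$ still dies.

### Interpretation

One can think of $C$ as a finite piece of a model for the path fibration over the truncated base. The map $\bar f$ then corresponds to the connecting map from the loop space of the base to the fibre. The relation between that connecting map and the cohomology of the fibre was studied with minimal models by Halperin [H] and Oprea [O]. The Lemma lets us build just the piece we need, without determining the homotopy type of the base.
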